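\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}

\title{Complete phase diagrams for two mean-field models with random batches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guillin, Le Bris and Monmarch\'e studied how the \textit{Random Batch Method} moves the phase transition of two mean-field models. We determine the phase diagram of both for all values of the parameters.

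For the \textit{effective dynamics} in a double-well potential, their theorem requires a small ratio of time step to batch size and a temperature bounded away from zero. We count the stationary distributions without either assumption. Their conclusion holds at all temperatures up to an explicit value of this ratio. Just beyond that value it fails: the transition is discontinuous, with exactly five stationary distributions in a window of temperatures. Beyond a second explicit value there is no transition. The main step is to prove that, in the classical double-well model, the variance of the ordered state is a strictly convex function of the temperature.

For the \textit{Curie-Weiss} model with batches of size $p$, we count the equilibria and prove that the transition is discontinuous for every $p\geq5$. The invariant law becomes ordered at an inverse temperature which exceeds $1$ by about $(9/2)^{1/3}p^{-2/3}$, well before the shift of order $p^{-1/2}$ at which the disordered state loses stability.
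\end{abstract}

\section{Introduction}

\subsection{Motivation}

A large system of diffusing particles, with confining potential $U$, interaction potential $W$ and temperature $\sigma>0$, is described in the mean-field limit by the McKean-Vlasov equation
\begin{equation}\label{eq:NL}\tag{NL}
dX_t=-\nabla U(X_t)dt-\nabla W\ast\rho_t(X_t)dt+\sqrt{2\sigma}\,dB_t,\qquad \rho_t=\text{Law}(X_t).
\end{equation}
Simulating $N$ particles costs $O(N^2)$ operations per step. The Random Batch Method (RBM) of Jin, Li and Liu \cite{JLL20} brings this down to $O(Np)$: during each step, of length $\delta$, a particle only sees $p-1$ partners drawn at random. The sampling error acts as an extra source of heat.

Guillin, Le Bris and Monmarch\'e \cite{GLM23} asked what this does to a phase transition, and found that it lowers the critical temperature in two examples. For the Curie-Weiss model their result is local, since for $p\geq4$ it concerns the stability of the zero magnetization. For the double-well potential it is perturbative. Here we address the global question:
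\begin{center}
\textit{For arbitrary values of the parameters, how many equilibria do these two models have?}
\end{center}
In both cases the answer shows that random batches can change the order of the transition as well as its location.

\subsection{The Curie-Weiss model}

\paragraph{The system with random batches.} Take $N$ spins in $\{-1,1\}$ and an inverse temperature $\beta>0$. At each step, choose a spin and $p-1$ other spins uniformly at random. If the first has value $s$ and the others have sum $Y$, flip the first with probability $\exp(-2\beta(sY)_+/p)$. The magnetization is then an irreducible birth and death chain, whose invariant law we denote by $\pi_N$. By \cite[Theorem~1]{GLM23}, once accelerated by a factor $N$ it converges to the solution of
\begin{equation}\label{eq:ODE}
\frac{dm}{dt}=f_p(\beta,m):=(1-m)S_1(m)-(1+m)S_2(m),
\end{equation}
where $S_1(m)=\E_m e^{-2\beta(-Y)_+/p}$ and $S_2(m)=\E_m e^{-2\beta Y_+/p}$, and where under $\E_m$ the spins are independent with mean $m$.

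It is also shown there that $0$ is the only equilibrium when $p\in\{2,3\}$. For $p\geq4$, the increasing function $\beta\mapsto\partial_mf_p(\beta,0)$ has a unique zero $\beta_{c,p}$, and $\beta_{c,p}=1+\sqrt{2/(p\pi)}+o(p^{-1/2})$. We complete this description in Section~\ref{sec:CW}.

\begin{theorem}\label{thm:CW}
Let $p\geq4$, and let $m_+$ denote the largest equilibrium of \eqref{eq:ODE} in $[-1,1]$.
\begin{itemize}
\item For $p=4$ there is one equilibrium if $\beta\leq\beta_{c,4}$, and there are exactly three otherwise. We set $\beta_4^-=\beta_4^*=\beta_{c,4}$.
\item For every $p\geq5$ there is $\beta_p^-<\beta_{c,p}$ such that the number of equilibria is exactly
\[
1\ \text{ if }\beta<\beta_p^-,\qquad 5\ \text{ if }\beta_p^-<\beta<\beta_{c,p},\qquad 3\ \text{ if }\beta=\beta_p^-\text{ or }\beta\geq\beta_{c,p}.
\]
When there are five, $0$ and $\pm m_+$ are stable and the other two are unstable.
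\item There is $\beta_p^*$, which lies in $(\beta_p^-,\beta_{c,p})$ if $p\geq5$, such that as $N\to\infty$ the law $\pi_N$ converges weakly to $\delta_0$ for $\beta<\beta_p^*$, and to $\frac12(\delta_{m_+}+\delta_{-m_+})$ for $\beta>\beta_p^*$.
\item For every $p\geq4$ we have $\beta_p^->1+\left(\frac{9}{4p^2}\right)^{1/3}$. As $p\to\infty$,
\begin{equation}\label{eq:asymp}
\beta_p^-=1+\Big(\frac{9}{4p^2}\Big)^{1/3}+o(p^{-2/3}),\qquad \beta_p^*=1+\Big(\frac{9}{2p^2}\Big)^{1/3}+o(p^{-2/3}).
\end{equation}
\end{itemize}
\end{theorem}

In particular $\beta_{c,p}>1$ for all $p\geq 4$, which \cite{GLM23} proves for large $p$ and checks numerically otherwise. The proof also shows that for $p\geq5$ the state $0$ is unstable at the borderline value $\beta=\beta_{c,p}$, which is listed as stable in \cite[Theorem~1]{GLM23}.

\begin{remark}
Up to a rescaling of the temperature, this chain is known in physics as the $q$-neighbor Ising model, with $q=p-1$. J\k{e}drzejewski, Chmiel and Sznajd-Weron \cite{JCS15} found, from simulations and from the mean-field equations, that its transition is continuous for $q=3$ and discontinuous for larger $q$; see also \cite{PN17}. That dichotomy is their discovery. We are not aware of an earlier proof covering every $q$, nor of the estimates \eqref{eq:asymp}.
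\end{remark}

\subsection{Effective dynamics and double-well potential}

\paragraph{The classical system.} We now work in dimension one, with
\[
U(x)=\frac{x^4}{4}-\frac{x^2}{2},\qquad W(x)=L\frac{x^2}{2},\qquad L>0.
\]
The phase transition of this model goes back to Dawson \cite{Daw83}. We use it in the following form, and refer to \cite{Ale23,HL26} for other potentials.

\begin{theorem}[Theorem 2.1 of \cite{Tug14}]\label{thm:Tugaut}
There is $\sigma_c=\sigma_c(L)>0$ with the following property. For every $\sigma>0$, \eqref{eq:NL} has a symmetric stationary distribution $\mu_{\sigma,0}$. It has no other if $\sigma\geq\sigma_c$. If $\sigma<\sigma_c$ it has exactly two others: $\mu_{\sigma,+}$, whose mean is positive, and its reflection $\mu_{\sigma,-}$.
\end{theorem}

\paragraph{The effective dynamics.} In \cite{GLM23} the sampling error of the RBM is replaced by a Gaussian noise with the same variance. For the potentials above this gives
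\begin{equation}\label{eq:Eff}\tag{Eff}
dX_t=-U'(X_t)dt-L(X_t-\E X_t)dt+\Big(2\sigma+\frac{\delta L^2}{p-1}\Var(X_t)\Big)^{1/2}dB_t.
\end{equation}
Stationary distributions are understood to have finite variance. Set
\[
\eps=\frac{\delta L}{2(p-1)},\qquad \sigma_c^{eff}=\sigma_c(1-\eps).
\]
Theorem~3 of \cite{GLM23} fixes $\sigma_0\in(0,\sigma_c)$ and takes $\eps$ below a non-explicit constant depending on $\sigma_0$. It then gives one stationary distribution for $\sigma\geq\sigma_c^{eff}$, and three for $\sigma_0\leq\sigma<\sigma_c^{eff}$. Our main result covers all $L,\sigma,\delta>0$ and all $p\geq2$.

\begin{theorem}\label{thm:eff}
The number
\begin{equation}\label{eq:epsstar}
\eps_*=\left(2-\frac{(L-1)(L-\sigma_c)}{2L\sigma_c}\right)^{-1}
\end{equation}
satisfies $\frac27<\eps_*<1$, and $\eps_*\geq\frac12$ if $L\geq1$. For every $\sigma>0$, \eqref{eq:Eff} has exactly one symmetric stationary distribution. The others have nonzero mean and come in mirror pairs. The total number $\mathcal N(\sigma)$ of stationary distributions is as follows.
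\begin{itemize}
\item \textbf{Continuous transition.} If $\eps\leq\eps_*$, then $\mathcal N(\sigma)=3$ for $0<\sigma<\sigma_c^{eff}$ and $\mathcal N(\sigma)=1$ for $\sigma\geq\sigma_c^{eff}$. The positive mean decreases continuously from $1$ to $0$ as $\sigma$ goes from $0$ to $\sigma_c^{eff}$.
\item \textbf{Discontinuous transition.} If $\eps_*<\eps<1+\frac2L$, there is $\sigma^*$ with $\max(0,\sigma_c^{eff})<\sigma^*<\sigma_c$ such that
\[
\mathcal N(\sigma)=\begin{cases}3&\text{if }0<\sigma\leq\sigma_c^{eff}\text{ or }\sigma=\sigma^*,\\
5&\text{if }\max(0,\sigma_c^{eff})<\sigma<\sigma^*,\\
1&\text{if }\sigma>\sigma^*.\end{cases}
\]
\item \textbf{No transition.} If $\eps\geq1+\frac2L$, then $\mathcal N(\sigma)=1$ for all $\sigma>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The conclusion of \cite[Theorem~3]{GLM23} therefore holds at all temperatures as soon as $\delta L/(p-1)\leq4/7$, and $\eps_*$ is the exact point after which it breaks down. For $L=1$ we have $\eps_*=1/2$. As in \cite{GLM23}, the statement is about \eqref{eq:Eff}. We make no claim on the discrete scheme, which \eqref{eq:Eff} is only expected to approximate for small $\delta$.
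\end{remark}

\begin{remark}
The proof in \cite{GLM23} uses that $T\mapsto\Var(\mu_{T,+})$ is Lipschitz continuous away from $T=0$. We show that this function is strictly convex on $(0,\sigma_c)$, for every $L$. To do so we let $T$ and $L$ vary together. We find curves in this parameter plane along which the second derivative can only cross zero in one direction, and we follow them to a nearly Gaussian regime where its sign can be computed.
\end{remark}

\noindent The rest of the article is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:CW} proves Theorem~\ref{thm:CW}.
\item Section~\ref{sec:eff} states the properties of \eqref{eq:NL} that we need, and deduces Theorem~\ref{thm:eff}.
\item Appendix~\ref{app:tech} establishes inequalities for quartic Gibbs measures, and Appendix~\ref{app:NL} uses them to prove these properties.
\end{itemize}

\section*{Notation}
\begin{itemize}
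\item $\beta_p^-$, $\beta_p^*$, $\beta_{c,p}$: the inverse temperatures at which, respectively, nonzero equilibria appear, they start to carry the invariant law, and $0$ becomes unstable.
\item $\sigma$, $T$: the temperatures of \eqref{eq:Eff} and of \eqref{eq:NL}, from Section~\ref{sec:eff} on.
\item $v_0(T)=\Var(\mu_{T,0})$ and $v(T)=\Var(\mu_{T,+})$.
\end{itemize}
The auxiliary letters of Section~\ref{sec:CW} are local to that section. By \textit{Chebyshev's inequality} we mean that two increasing functions of one random variable have nonnegative covariance. The covariance is positive if both are strictly increasing and the variable is not constant.

\section{The phase diagram of the Curie-Weiss model}\label{sec:CW}

Write $n=p-1$, $b=\beta/p$ and $z=e^{-2b}$.

\subsection{Counting the equilibria}

Let $S$ be the sum of all $p$ spins of the batch. Given $S=s$, the selected spin equals $\pm1$ with probability $\frac{p\pm s}{2p}$. Hence
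\begin{equation}\label{eq:phi}
f_p(\beta,m)=\E_m\phi(S),\qquad\text{where $\phi$ is odd and}\quad p\,\phi(s)=p-s-(p+s)z^{s-1}\ \text{ for }s\geq1.
\end{equation}
In particular $\tilde f(\beta,m)=f_p(\beta,m)/m$ is an even polynomial in $m$. For $m\in[0,1]$ it is a combination of the $\phi(s)$, $s\geq1$, with the weights $(\PP_m(S=s)-\PP_m(S=-s))/m$. These are nonnegative, and positive for $s=p$. Thus $\tilde f$ is strictly increasing in $\beta$, and $\tilde f(\beta,1)=\phi(p)<0$.

\begin{lemma}\label{lem:descartes}
The function $f_p(\beta,\cdot)$ has at most two zeros in $(0,1)$, counted with multiplicity. If $\tilde f(\beta,m)\geq0$ for some $m\in[0,1]$, then $\beta>1+(3/(2p))^{2/3}$.
\end{lemma}

\begin{proof}
For $1\leq s<p$, $\phi(s)$ has the sign of $\beta(s-1)/p-\artanh(s/p)$, which is concave in $s$. So $\phi$ changes sign at most twice on $[1,p]$, and the sequence $(\phi(2k-p))_{0\leq k\leq p}$ changes sign at most five times. Since
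\[
f_p(\beta,m)=\Big(\frac{1-m}{2}\Big)^p\sum_{k=0}^p\binom pk\phi(2k-p)\Big(\frac{1+m}{1-m}\Big)^k,
\]
Descartes' rule of signs allows at most five zeros in $(-1,1)$. The first claim follows because $f_p$ is odd.

If $\tilde f(\beta,m)\geq0$, then $\phi(s)>0$ for some $1\leq s<p$. With $x=s/p$ this gives $\beta(x-1/p)>x+x^3/3$. Hence $\beta>1$ and $\frac1p<(\beta-1)x-\frac{x^3}{3}\leq\frac23(\beta-1)^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:subcritical}
If $p\geq5$, then $f_p(\beta_{c,p},m)>0$ for all small $m>0$.
\end{lemma}

\begin{proof}
We have $f_p(\beta,\tanh y)=\E_0[\phi(S)\sinh(yS)]/\cosh^py$. So it suffices to show that $A_1=0$ implies $A_3>0$, where $A_k=\E_0[S^k\phi(S)]$. Let $X=|Y|$ and $\mu=\E_0X$. For odd $k$,
\begin{equation}\label{eq:Ak}
A_k=\E_0\big[(Y-1)^kz^{(-Y)_+}-(Y+1)^kz^{Y_+}\big]=\E_0\big[(X-1)^k-z^X(X+1)^k\big].
\end{equation}
Let $\iota=0$ if $n$ is odd and $\iota=1$ if $n$ is even. Since $(n-j)\PP_0(Y=j)=(n+j+2)\PP_0(Y=j+2)$, a telescoping sum gives, for any function $F$,
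\[
\E_0\big[(n+X)F(X-1)-(n-X)F(X+1)\big]=\mu\,(F(\iota)+F(-\iota)).
\]
Put $G_k=\E_0[X^kz^X]$, $t=\tanh 2b$ and $H=(n-1)G_1+\iota\mu$. The choices $F(s)=z^s$, $sz^s$ and $s^2z^s$ give
\begin{gather}
G_1+ntG_0=\mu(\cosh2b)^{\iota-1},\label{eq:G1}\\
G_2=nG_0-tH,\qquad G_3=\iota\mu+(2n-1)G_1-t\big((n-2)G_2+nG_0\big).\nonumber
\end{gather}
Taking $b=0$ yields $\E_0X^2=n$ and $\E_0X^3=(2n-1+\iota)\mu$. Substituting in \eqref{eq:Ak}, we get $A_1=\mu-G_1-1-G_0$ and
\[
A_3=(2n+2)(\mu-G_1)-(3n+1)(1+G_0)+n(n-1)tG_0+tH(3-(n-2)t).
\]
Assume from now on that $A_1=0$. Using \eqref{eq:G1} and $1-1/\cosh2b=t\tanh b$, we obtain
\begin{equation}\label{eq:A3}
A_3/t=H\,(3-(n-2)t)-(1-\iota)(n-1)\mu\tanh b.
\end{equation}
Chebyshev's inequality gives $G_1<\mu G_0$, and so $G_0>\frac{\mu-1}{\mu+1}$. By \eqref{eq:G1}, $ntG_0\leq\mu-G_1=1+G_0$. Therefore $nt<\frac{2\mu}{\mu-1}$ and
\begin{equation}\label{eq:tbound}
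3-(n-2)t>\frac{(n+4)\mu-3n}{n(\mu-1)}.
\end{equation}

\noindent\textbf{Even $n\geq4$.} Here $\mu=n\binom{n}{n/2}2^{-n}$. It equals $3/2$ for $n=4$, and is multiplied by $\frac{n+1}{n}\geq\sqrt{\frac{n+2}{n}}$ when $n$ increases by $2$. Hence $\mu\geq\frac34\sqrt n$. As $n+4\geq4\sqrt n$, the right side of \eqref{eq:tbound} is nonnegative, and $A_3>0$.

\smallskip\noindent\textbf{Odd $n\geq13$.} Here $X\geq1$, so $G_1\geq G_0$ and $G_1\geq\frac{\mu-1}{2}$. Multiplying \eqref{eq:G1} by $1+\tanh^2b$ gives $2nG_0\tanh b\leq\mu-G_1$, whence $n\tanh b<\frac{\mu}{\mu-1}$. By \eqref{eq:A3} and \eqref{eq:tbound} it is enough to have
\[
(\mu-1)\big((n+4)\mu-3n\big)>2\mu^2.
\]
For $n\geq15$ we have $\mu>3$, and the left side exceeds $4\mu(\mu-1)>2\mu^2$. For $n=13$ we have $\mu=3003/1024$, the left side exceeds $20$ and the right side is below $18$.

\smallskip\noindent\textbf{The four remaining cases.} The explicit polynomials \eqref{eq:Ak} are decreasing in $z$, so it suffices to find one $z$ with $A_1<0<A_3$. The following table does this, with rounded values.
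\[
\begin{array}{c|cccc}
n&5&7&9&11\\\hline
z&0.54&2/3&0.74&0.79\\
2^{n-1}A_1&-0.22&-1.55&-5.98&-36.0\\
2^{n-1}A_3&0.49&18.0&156&557
\end{array}\qedhere
\]
\end{proof}

We can now prove the first two points of Theorem~\ref{thm:CW}. For $p=4$, \eqref{eq:phi} gives
\[
2\tilde f(\beta,m)=(1-3z-2z^3)-(1-3z+2z^3)m^2.
\]
This is affine in $m^2$ and negative at $m=1$. So it has a zero in $(0,1)$, necessarily unique, exactly when $\beta>\beta_{c,4}$.

Let $p\geq5$. The function $\beta\mapsto\max_{[0,1]}\tilde f(\beta,\cdot)$ is continuous and strictly increasing. It is negative at $\beta=1$ by Lemma~\ref{lem:descartes} and positive at $\beta_{c,p}$ by Lemma~\ref{lem:subcritical}. Let $\beta_p^-$ be its zero. Lemma~\ref{lem:descartes} now determines the zeros of $\tilde f$ in $(0,1)$.
\begin{itemize}
\item For $\beta<\beta_p^-$ there is none. For $\beta=\beta_p^-$ every zero is multiple, so there is exactly one.
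\item For $\beta_p^-<\beta<\beta_{c,p}$, $\tilde f$ is negative at $0$ and $1$ and positive somewhere between. There are two simple zeros, and the signs of $f_p$ give the stated stability.
\item For $\beta\geq\beta_{c,p}$, $\tilde f$ is positive for small $m>0$ and negative at $1$. The number of zeros with multiplicity is odd, hence equal to one.
\end{itemize}
The lower bound on $\beta_p^-$, for all $p\geq4$, is the second claim of Lemma~\ref{lem:descartes}.

\subsection{Study of the critical parameters}

\paragraph{The invariant law.} Sampling $n$ spins with or without replacement differs by $O(1/N)$ in total variation, and $S_1,S_2\geq e^{-2\beta}$. Detailed balance therefore gives, uniformly in $m$,
\[
\frac{\pi_N(m+2/N)}{\pi_N(m)}=\frac{1-m}{1+m+2/N}\,\frac{S_1(m)}{S_2(m)}\,\big(1+O(1/N)\big).
\]
The first factor is a ratio of consecutive binomial coefficients. By Stirling's formula and a Riemann sum, $\log\pi_N(m)=N\Psi(m)+C_N+O(\log N)$, where $C_N$ does not depend on $m$ and
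\[
\Psi(m)=\frac12\int_0^m\log\frac{(1-x)S_1(x)}{(1+x)S_2(x)}\,dx.
\]
So the symmetric law $\pi_N$ concentrates on the maximizers of the even function $\Psi$. Since $\Psi'$ has the sign of $f_p$, this settles the case $p=4$ and the case $\beta\leq\beta_p^-$.

For $p\geq5$ and $\beta>\beta_p^-$, we must compare $\Psi(m_+)$ with $\Psi(0)=0$. For $m>0$ we have $\PP_m(Y=j)>\PP_m(Y=-j)$ for each possible value $j>0$. Thus $S_2<S_1$ and $\partial_\beta S_2<\partial_\beta S_1\leq0$, so that $\partial_\beta\Psi(m)>0$. As $m_+$ is a simple zero of $\Psi'$, the function $\beta\mapsto\Psi(m_+)$ is differentiable with positive derivative. It is negative for $\beta$ close to $\beta_p^-$, where $m_+$ approaches the double zero, and it is positive at $\beta_{c,p}$. Its unique zero is $\beta_p^*$.

\paragraph{Large batches.} Fix $B>(9/4)^{1/3}$, and take $\beta=1+Bp^{-2/3}$ and $m=xp^{-1/3}$ with $x>0$. Hoeffding's inequality gives $\PP_m(Y<0)\leq e^{-nm^2/2}=o(1/p)$. Hence $S_1=1+o(1/p)$ and
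\[
\log S_2=n\log(\cosh2b-m\sinh2b)+o(1/p)=-2\beta m+2/p+o(1/p).
\]
It follows that
\[
p\,\Psi'(xp^{-1/3})\xrightarrow[p\to\infty]{}q(x):=Bx-1-x^3/3.
\]
The cubic $q$ has two simple positive roots $x_-<x_+$. For large $p$, $f_p$ thus has two positive zeros, equivalent to $x_\pm p^{-1/3}$, and no other by Lemma~\ref{lem:descartes}. In particular $\beta_p^-<\beta$. Together with the lower bound, this gives the first estimate in \eqref{eq:asymp}.

To integrate, note that $1-y-(1+y)e^{-2y}=O(y^3)$, so that by \eqref{eq:phi}
\[
|\phi(s)|\leq C\big(p^{-1}+p^{-2/3}|s/p|+|s/p|^3\big).
\]
Since $\E_m|S/p|^3=O(m^3+p^{-3/2})$, both $pf_p$ and $p\Psi'$ are uniformly bounded for bounded $x\geq0$ and large $p$. By dominated convergence,
\[
p^{4/3}\Psi(m_+)\longrightarrow\int_0^{x_+}q(x)dx=\frac{x_+(x_+^3-6)}{12}.
\]
Finally $x_+$ increases with $B$, and $x_+^3=6$ exactly when $B=(9/2)^{1/3}$. This gives the second estimate and completes the proof of Theorem~\ref{thm:CW}.

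\section{Stationary distributions of the effective dynamics}\label{sec:eff}

A probability measure $\mu$ is stationary for \eqref{eq:NL} at temperature $T$ if and only if
\begin{equation}\label{eq:gibbs}
\mu(dx)\propto\exp\Big(-\frac1T\Big(U(x)+\frac L2(x-m)^2\Big)\Big)dx,\qquad m=\int x\,\mu(dx).
\end{equation}
Note that $\mu$ determines $T$, through the coefficient of $x^4$. As observed in \cite[Lemma~3.1]{GLM23}, $\mu$ is stationary for \eqref{eq:Eff} if and only if it satisfies \eqref{eq:gibbs} with
\begin{equation}\label{eq:T}
T=\sigma+\eps L\Var(\mu).
\end{equation}
Indeed, the two equations then have the same coefficients once the law is frozen at $\mu$.

\subsection{Some results on the variance for \eqref{eq:NL}}

The following lemma is proved in Appendix~\ref{app:NL}. The monotonicity in its first point is also in \cite[Lemma~A.3]{GLM23}.

\begin{lemma}\label{lem:NL}
Let $L>0$.
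\begin{itemize}
\item \textbf{Symmetric state.} The function $T\mapsto v_0(T)/T$ is continuous and decreasing, and tends to $0$ at infinity.
\item \textbf{Mean.} The mean of $\mu_{T,+}$ decreases continuously from $1$ to $0$ on $(0,\sigma_c)$.
\item \textbf{Endpoints.} The function $v$ is smooth on $(0,\sigma_c)$, and
\[
v(0^+)=0,\qquad v'(0^+)=\frac1{L+2},\qquad v(\sigma_c^-)=\frac{\sigma_c}{L},\qquad v'(\sigma_c^-)=\frac1{L\eps_*}.
\]
Moreover $\frac27<\eps_*<1$, and $\eps_*\geq\frac12$ if $L\geq1$.
\item \textbf{Convexity.} We have $v''>0$ on $(0,\sigma_c)$.
\end{itemize}
\end{lemma}

\subsection{Phase diagram for the effective dynamics}

By \eqref{eq:T}, the symmetric stationary distributions of \eqref{eq:Eff} correspond to the solutions $T>0$ of
\[
\frac\sigma T+\eps L\frac{v_0(T)}{T}=1.
\]
The left side decreases continuously from $+\infty$ to $0$, so there is exactly one.

The mirror pairs correspond to the solutions $T\in(0,\sigma_c)$ of $g_\eps(T)=\sigma$, where $g_\eps(T)=T-\eps Lv(T)$. By Lemma~\ref{lem:NL}, $g_\eps$ is strictly concave, with
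\[
g_\eps(0^+)=0,\qquad g_\eps'(0^+)=1-\frac{\eps L}{L+2},\qquad g_\eps(\sigma_c^-)=\sigma_c^{eff},\qquad g_\eps'(\sigma_c^-)=1-\frac{\eps}{\eps_*}.
\]
\begin{itemize}
\item If $\eps\leq\eps_*$, then $g_\eps$ is an increasing bijection from $(0,\sigma_c)$ onto $(0,\sigma_c^{eff})$. The claim on the mean follows from the second point of the lemma.
\item If $\eps_*<\eps<1+2/L$, then $g_\eps$ increases from $0$ to an interior maximum $\sigma^*<\sigma_c$, and then decreases to the limit $\sigma_c^{eff}$. A level $\sigma>0$ is attained once if $\sigma\leq\sigma_c^{eff}$ or $\sigma=\sigma^*$, twice if $\sigma_c^{eff}<\sigma<\sigma^*$, and never if $\sigma>\sigma^*$.
\item If $\eps\geq1+2/L$, then $g_\eps<0$.
\end{itemize}
This proves Theorem~\ref{thm:eff}.

\appendix

\section{Technical lemmas}\label{app:tech}

For $a\in\mathbb R$ and $h\geq0$, let $\nu_{a,h}$ be the probability measure proportional to
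\[
\exp\Big(-\frac{x^4}{4}-\frac{ax^2}{2}+hx\Big)dx.
\]
Denote its moments by $m_k$ and its variance by $V$, and let $D=h\partial_h$. Define
\begin{gather*}
R=\frac{m_1}{h},\qquad \omega=\frac{m_3}{m_1}-m_2,\qquad \eta=hm_1,\qquad \theta=aR,\qquad\gamma=R^{-2},\\
\chi=\frac VR,\qquad \xi=1-\chi,\qquad \Omega=\frac{\omega}{2R},\qquad K=\chi-\Omega,\qquad \lambda=1-\frac{a\omega}{2}=1-\theta\Omega.
\end{gather*}
These functions extend smoothly to $h=0$, where $R=V$ and $\xi=0$.

Our first lemma uses the duplicate variables that are classical for correlation inequalities \cite{Leb74,EMN76}. The bound $K>0$ is a strict form of the GHS inequality.

\begin{lemma}\label{lem:replica}
For $h\geq0$, the quantities $\omega$, $K$ and $\lambda$ are positive. For $h>0$ we have $\xi>0$ and $D\omega<0$, and the ratio $\rho=\lambda/\xi$ satisfies
\[
\rho>\tfrac32,\qquad D\rho<0,\qquad\partial_a\rho\geq0.
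\]
\end{lemma}

\begin{proof}
Let $x_1,x_2$ be independent with law $\nu_{a,h}$, and put $t=\frac{x_1+x_2}{2}$ and $r=\frac{x_1-x_2}{2}$. The density of $(t,r)$ is proportional to
\[
\exp\big(-\tfrac12(t^4+6t^2r^2+r^4)-a(t^2+r^2)+2ht\big),
\]
and $m_1=\E t$, $V=2\E r^2$, $m_1\omega=4\E[r^2t]$. Averaging over the sign of $t$ replaces $t$ by $2h\psi(t)$, where $\psi(t)=t\tanh(2ht)/(2h)$, with $\psi(t)=t^2$ if $h=0$. Hence $\omega=4\E[r^2\psi]/\E\psi>0$. As functions of $|t|$, $\psi$ is strictly increasing and $\E[r^2\,|\,t]$ is strictly decreasing. Chebyshev's inequality gives $\omega<2V$, that is $K>0$.

For a function $f$ of $(|t|,|r|)$, write $\langle f\rangle=\E[r^2\psi f]/\E[r^2\psi]$. Integrations by parts in $r$ and in $t$ give
\[
\E t=2\E[r^2t(r^2+3t^2+a)],\qquad h\E r^2=\E[r^2t(t^2+3r^2+a)].
\]
These read $2/\omega=a+\langle3t^2+r^2\rangle$ and $2\chi/\omega=a+\langle t^2+3r^2\rangle$, also for $h=0$ by continuity. Therefore
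\begin{equation}\label{eq:lamxi}
2\lambda=\omega\langle3t^2+r^2\rangle>0,\qquad\xi=\omega\langle t^2-r^2\rangle.
\end{equation}

\noindent\textbf{Dependence on $a$.} Let $h>0$, $s=t^2+r^2$ and $c=(t^2-r^2)/s$. Under $\langle\cdot\rangle$, the density of $(s,c)$ on $(0,\infty)\times(-1,1)$ is proportional to
\[
s^2e^{-as-s^2}\sqrt{1-c^2}\;e^{s^2c^2/2}\,\frac{\sinh y}{y},\qquad y=h\sqrt{2s(1+c)}.
\]
The last factor increases with $c$ and the others are even in $c$. So the conditional mean of $c$ given $(s,|c|)$ is positive and increasing in $|c|$. Consequently $\bar c(s):=\langle c\,|\,s\rangle>0$ and $\Cov(c,c^2\,|\,s)\geq0$. Since $y\coth y$ also increases with $c$,
\[
\bar c\,'(s)=s\Cov(c,c^2\,|\,s)+\frac1{2s}\Cov(c,y\coth y\,|\,s)\geq0.
\]
By \eqref{eq:lamxi}, $\xi=\omega\langle s\bar c\rangle>0$ and $\rho=\frac12+\langle s\rangle/\langle s\bar c\rangle>\frac32$. The function $\bar c$ does not depend on $a$, which only enters through $e^{-as}$. By Chebyshev's inequality $\langle s\bar c\rangle/\langle s\rangle$ is nonincreasing in $a$, so $\partial_a\rho\geq0$.

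\smallskip\noindent\textbf{Dependence on $h$.} Weight the law of $(|t|,|r|)$ by either $\psi$ or $r^2\psi$. The resulting law depends on $h$ only through the factor $\sinh(2h|t|)$, whose logarithmic derivative in $h$ is strictly increasing in $|t|$. In both cases the conditional mean of $r^2$ is strictly decreasing in $|t|$. Hence $D\omega<0$, $D\langle r^2\rangle<0$ and $D\langle t^2\rangle>0$. By \eqref{eq:lamxi}, $\rho=\frac32+2(\langle t^2\rangle/\langle r^2\rangle-1)^{-1}$, so $D\rho<0$.
\end{proof}

For $h>0$ we thus have $0<\Omega<\chi<1$, and we may set
\[
J=D\log\xi,\qquad\Gamma=-D\log\omega>0,\qquad I=J+\Gamma.
\]

\begin{lemma}\label{lem:identities}
For $h>0$,
\begin{gather}
D\log R=-\xi,\qquad\partial_a\log R=-\frac\omega2,\qquad\partial_a\xi=-\frac{\omega\Gamma}{2},\qquad\partial_a\omega=\Omega-1+\frac{\xi+m_2\omega}{2},\label{eq:der}\\
\eta+\chi+2\Omega=(1-\theta)\gamma,\label{eq:E1}\\
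2\eta K=\xi(\chi+J),\label{eq:E2}\\
\Omega I=\Omega(\eta+J)-\gamma\xi/2.\label{eq:E3}
\end{gather}
In particular $\theta<1$ and $\chi+J>0$.
\end{lemma}

\begin{proof}
The first two formulas in \eqref{eq:der} follow from $\partial_hm_1=V$ and $\partial_am_1=-m_1\omega/2$. The third follows because $D$ and $\partial_a$ commute. Integration by parts gives $m_3+am_1=h$ and $m_4+am_2=1+\eta$. The first of these reads
\begin{equation}\label{eq:ubar}
\frac{m_3}{m_1}=m_2+\omega=\frac1R-a.
\end{equation}
Dividing by $R$ and using $m_2/R=\eta+\chi$ gives \eqref{eq:E1}. The second then becomes $m_4-m_2^2=\xi+m_2\omega$. As $\partial_am_2=-\frac12(m_4-m_2^2)$, applying $\partial_a$ to \eqref{eq:ubar} gives the last formula in \eqref{eq:der}. Applying $D$ to \eqref{eq:ubar} gives $\eta\omega-\omega\Gamma=\xi/R$, which is \eqref{eq:E3}. Finally $\partial_hV$ is the third central moment $m_1(\omega-2V)$, so $D\chi=\chi\xi-2\eta K$. This is \eqref{eq:E2}.
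\end{proof}

We next use the Lee-Yang theorem of Simon and Griffiths \cite{SG73}, see also \cite{New76}: \textit{for every real $a$, all zeros of the entire function $Z(h)=\int e^{-x^4/4-ax^2/2+hx}dx$ are purely imaginary.} The idea of deriving moment inequalities from the resulting product formula is Newman's \cite{New75}.

\begin{lemma}\label{lem:LY}
For $h>0$ we have $\xi\leq\eta$ and $2-\eta\leq J\leq1+\chi$.
\end{lemma}

\begin{proof}
The function $Z$ is even and of order $4/3<2$. By Hadamard's theorem, $Z(h)=Z(0)\prod_j(1+h^2/\zeta_j^2)$ with $\zeta_j>0$ and $\sum_j\zeta_j^{-2}<\infty$. Let $P_k=\sum_j\big(h^2/(h^2+\zeta_j^2)\big)^k$, so that $DP_k=2k(P_k-P_{k+1})$. From $\eta=D\log Z$ and $D\log\eta=2-\xi$ we get
\[
\eta=2P_1,\qquad\xi=\frac{2P_2}{P_1},\qquad J=2+\xi-\frac{4P_3}{P_2}.
\]
Now $P_2\leq P_1^2$ gives $\xi\leq\eta$, and $P_2^2\leq P_1P_3$ gives $J\leq2-\xi$. Finally $P_3\leq P_2^{3/2}$ gives $J\geq2+\xi-2\sqrt{\eta\xi}\geq2-\eta$.
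\end{proof}

\begin{lemma}\label{lem:I}
For $h>0$,
\begin{equation}\label{eq:I}
\frac\xi R\,\partial_a\Omega+(1-\Omega)D\Omega=\frac{\xi\Omega}{2}(2-I)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:der} and $1-\Omega=\xi+K$ we obtain
\[
D\Omega=\Omega(\xi-\Gamma),\qquad\frac1R\partial_a\Omega=\frac\Omega2(\eta+\chi+2\Omega)-\frac\gamma4(\xi+2K).
\]
By \eqref{eq:E3}, $\gamma\xi=2\Omega(\eta-\Gamma)$. The left side of \eqref{eq:I} is therefore $\frac\Omega2(2\xi+\xi\chi-2\eta K-\xi\Gamma)$, and \eqref{eq:E2} gives the equality.

For the sign, let $\pi$ be the probability measure on $(0,\infty)$ proportional to $\sinh(h\sqrt u)e^{-u^2/4-au/2}du$. Its mean is $\bar u=m_3/m_1=1/R-a$. For a polynomial $f$ we have $\partial_a\pi(f)=-\frac12\Cov_\pi(f,u)$ and $D\pi(f)=\Cov_\pi(f,\Phi)$, where
\[
\Phi(u)=h\sqrt u\coth(h\sqrt u)=1+2\sum_{j\geq1}\frac{h^2u}{h^2u+j^2\pi^2}
\]
is concave. So the variance is $-2\partial_a\bar u=2(1-\Omega)$, and the third central moment is $4\partial_a\Omega$. The polynomial
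\[
P(u)=(u-\bar u)^2-\frac{2\partial_a\Omega}{1-\Omega}(u-\bar u)-2(1-\Omega)
\]
is thus orthogonal to affine functions, and so has two simple roots in $(0,\infty)$. Let $\Phi_0$ be the affine function that agrees with $\Phi$ at these roots. By concavity $P\cdot(\Phi-\Phi_0)\leq0$, and therefore
\[
0\geq\int P\Phi\,d\pi=-2D\Omega-\frac{2\partial_a\Omega}{1-\Omega}\,\frac\xi R.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:NL}}\label{app:NL}

\subsection{Monotonicity and endpoints}

Dividing the space variable by $T^{1/4}$ turns \eqref{eq:gibbs} into $\nu_{a,h}$, with $a=(L-1)T^{-1/2}$ and $h=LmT^{-3/4}$.

\paragraph{The symmetric state.} Here $v_0(T)/T=\tau R((L-1)\tau,0)$ with $\tau=T^{-1/2}$. This tends to $0$ with $\tau$, and its derivative in $\tau$ is $R\lambda>0$.

\paragraph{Coordinates for the ordered state.} For $m>0$, the condition $m=T^{1/4}m_1$ reads $R=\sqrt T/L$. Thus $\mu_{T,+}$ corresponds to
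\begin{equation}\label{eq:branch}
\theta=1-\frac1L,\qquad\gamma=\frac{L^2}{T},\qquad\text{and then}\qquad Lv=T\chi,\qquad Lm^2=T\eta.
\end{equation}
Since $DR=-\xi R<0$, the pair $(\gamma,\theta)$ is a smooth system of coordinates on $\{h>0\}$. In particular $m$ and $v$ are smooth in $T$. From \eqref{eq:der}, by testing on $\gamma$ and $\theta$,
\begin{equation}\label{eq:fields}
\gamma\partial_\gamma=\frac12(a\partial_a+\rho D),\qquad\partial_\theta=\frac1R\partial_a-\frac\Omega\xi D,\qquad\frac1\xi D=2\gamma\partial_\gamma-\theta\partial_\theta.
\end{equation}
We write $\dot f=\gamma\partial_\gamma f$ and $\ddot f=\gamma^2\partial_\gamma^2f$, and we set
\[
\alpha=\dot\xi,\qquad z=-\dot\Omega,\qquad \ell=\lambda-\frac\xi2,\qquad G=\Omega I,\qquad F=\ddot\xi.
\]
Note that $\dot\alpha=\alpha+F$. Since $T\frac{d}{dT}=-\gamma\partial_\gamma$, we get
\begin{equation}\label{eq:vder}
Lv'=\chi+\alpha,\qquad LTv''=-F.
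\end{equation}

\begin{lemma}\label{lem:first}
For $h>0$,
\begin{equation}\label{eq:first}
G=-\partial_\theta\xi,\qquad J=2\alpha+\theta G,\qquad\dot\eta=\frac{\eta\ell}{\xi}=(1-\theta)\gamma+\alpha+2z.
\end{equation}
Moreover $z\geq0$ and $0<\alpha\leq\ell$.
\end{lemma}

\begin{proof}
The identities follow from \eqref{eq:fields}, \eqref{eq:der}, $\eta=h^2R$ and \eqref{eq:E1}. Differentiating $\xi\rho=1-a\omega/2$ gives
\[
\xi D\rho=\theta\Omega\Gamma-\lambda J=-2\alpha,\qquad
\xi\partial_a\rho=-\frac\omega2\Big(1+\frac{a\partial_a\omega}{\omega}-\rho\Gamma\Big)=-\omega\frac{\dot\Omega}{\Omega}.
\]
So $\alpha>0$ and $z\geq0$ by Lemma~\ref{lem:replica}. Next,
\[
2(\ell-\alpha)=(1+\chi-J)-\theta\Omega(2-I)=\lambda(2-I)+\Gamma-\xi.
\]
If $\theta\leq0$, the middle expression is nonnegative by Lemmas~\ref{lem:LY} and~\ref{lem:I}. If $\theta>0$, multiplying \eqref{eq:I} by $\theta$ gives $\xi a\partial_a\Omega\geq-\theta(1-\Omega)D\Omega$. Hence
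\[
0\geq2\xi\dot\Omega=\xi a\partial_a\Omega+\lambda D\Omega\geq(1-\theta)D\Omega=(1-\theta)\Omega(\xi-\Gamma).
\]
Thus $\Gamma\geq\xi$, and the last expression for $2(\ell-\alpha)$ is nonnegative.
\end{proof}

\paragraph{The limit $T\to0$.} We have $\dot h/h=\rho/2>3/4$, so both $h$ and $m=T^{3/4}h/L$ are decreasing in $T$. As $T\to0$, \eqref{eq:E1} gives $\eta=L/T+O(1)$, and so $m\to1$. We have $-1<J\leq2$ and $0<\Gamma\leq2-J<3$. Then \eqref{eq:E2} gives $\chi-\Omega\to0$, and \eqref{eq:E3} gives $L\xi-2\Omega\to0$. Hence $\chi\to L/(L+2)$, that is $v(T)/T\to1/(L+2)$. Once convexity is proved, this yields $v'(0^+)=1/(L+2)$.

\paragraph{The limit $T\to\sigma_c$.} The monotone limit of $h$ is $0$, since a positive limit would give a non-symmetric stationary distribution at $\sigma_c$. Therefore $m$, $\eta$ and $\Gamma$ tend to $0$, $\chi\to1$, and $J\to2$ by Lemma~\ref{lem:LY}. By \eqref{eq:E1}, $\Omega\to(L-\sigma_c)/(2\sigma_c)$. Let $a_c=(L-1)/\sqrt{\sigma_c}$. From \eqref{eq:vder} and \eqref{eq:first},
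\[
Lv'(\sigma_c^-)=1+\lambda(a_c,0)=2-\frac{(L-1)(L-\sigma_c)}{2L\sigma_c}=\frac1{\eps_*}.
\]

\paragraph{Bounds on $\eps_*$.} As $\lambda>0$, we have $\eps_*<1$. If $L\geq1$ then $\lambda(a_c,0)\leq1$ and $\eps_*\geq1/2$. To obtain $\eps_*>2/7$ for $L<1$, we show that $f(s)=\omega(-s,0)$ satisfies $sf(s)<3$ for $s\geq0$. At $h=0$, \eqref{eq:ubar} and \eqref{eq:der} give
\[
f=s+\frac1{m_2}-m_2,\qquad f'=1-\frac f2\Big(m_2+\frac1{m_2}\Big)=1-\frac f2\sqrt{(s-f)^2+4}\leq1-f.
\]
For $s=0$ we have $m_2=2\int_0^\infty u^{-1/4}e^{-u}du\big/\int_0^\infty u^{-3/4}e^{-u}du=0.675\ldots$, so $f(0)<1$. Hence $f<1$ everywhere. A first point where $sf=3$ would therefore have $x:=s^{-2}<1/9$ and $f'\geq-3x$. This means $1+3x\geq\frac32\sqrt{1-2x+9x^2}$, or $5-42x+45x^2\leq0$, which is false for $x<1/9$.

\subsection{On the convexity of the variance}

By \eqref{eq:vder}, it remains to prove that $F<0$ on the whole half-plane $\{h>0\}$. We begin with the nearly Gaussian regime.

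\begin{lemma}\label{lem:gauss}
For every $h_0>0$ there is $a_1$ such that $F(a,h)<0$ whenever $a\geq a_1$ and $0<h\leq h_0$.
\end{lemma}

\begin{proof}
For $a>0$ put $g=a^{-2}$ and $w=h^2/a$. The variable $y=\sqrt a\,x$ has density proportional to $\exp(-y^2/2-gy^4/4+\sqrt w\,y)$. Let
\[
H(g,w)=\frac{\E y^3}{\E y}=\frac{\int y^3\,w^{-1/2}\sinh(\sqrt w\,y)\,e^{-y^2/2-gy^4/4}dy}{\int y\,w^{-1/2}\sinh(\sqrt w\,y)\,e^{-y^2/2-gy^4/4}dy}.
\]
By dominated convergence $H$ is smooth on $[0,1]^2$ up to the boundary, and $H(0,w)=3+w$. By \eqref{eq:ubar}, $1/R=a(1+gH)$. Consequently
\[
\frac1\theta=1+gH,\qquad H=\theta(1-\theta)\gamma,\qquad\xi=2(1-\theta)\frac{w\,\partial_wH}{H}.
\]
At fixed $\theta$, $H$ is thus proportional to $\gamma$, and differentiation with respect to $H$ is the vector field
\[
\mathcal X=-\frac gH\,\partial_g+\frac{H+g\,\partial_gH}{H\,\partial_wH}\,\partial_w,
\]
since $\mathcal XH=1$ and $\mathcal X(gH)=0$. This field is smooth near the origin and equals $\partial_w$ on $\{g=0\}$. Therefore, as $(g,w)\to(0,0)$,
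\[
\frac{F}{2(1-\theta)H^2}=\mathcal X^2\Big(\frac{w\,\partial_wH}{H}\Big)\longrightarrow\frac{d^2}{dw^2}\Big(\frac{w}{3+w}\Big)\Big|_{w=0}=-\frac29.\qedhere
\]
\end{proof}

To propagate this sign, define
\[
k=\frac{\eta+J-2\Omega}{\eta+2K}=1+\frac{J-2\chi}{\eta+2K}.
\]
Lemma~\ref{lem:LY} gives $\eta+J\geq2>2\Omega$ and $J-2\chi\leq\xi\leq\eta$, so that $0<k\leq2$.

\begin{lemma}\label{lem:transport}
At every point of $\{h>0\}$ where $F=0$, we have $\frac1R\partial_aF-\frac k2DF>0$.
\end{lemma}

\begin{proof}
\textbf{A first-order equation.} We apply $\gamma^2\partial_\gamma^2$ to \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3}, at a point where $\ddot\xi=0$. The first gives $\ddot\eta=-2\ddot\Omega$. Using $\dot K=z-\alpha$ and $\ddot K=-\ddot\Omega$, the other two give
\begin{align*}
-2(\eta+2K)\ddot\Omega&=\xi\ddot J+2A,\qquad\text{where }A=\alpha(\dot J-\alpha)+2\dot\eta(\alpha-z),\\
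\ddot G-\Omega\ddot J&=(\eta+J-2\Omega)\ddot\Omega-2z(\dot\eta+\dot J)-\gamma\alpha.
\end{align*}
The operator $\gamma^2\partial_\gamma^2$ commutes with $\partial_\theta$ and with $\xi^{-1}D=2\gamma\partial_\gamma-\theta\partial_\theta$. Hence $\ddot G=-\partial_\theta F$ and $\xi\ddot J=DF$. By \eqref{eq:fields}, $\ddot G-\Omega\ddot J=-\frac1R\partial_aF$. Eliminating $\ddot\Omega$, we obtain
\[
\frac1R\partial_aF-\frac k2DF=Q:=kA+2z(\dot\eta+\dot J)+\gamma\alpha.
\]
To find the sign of $Q$, differentiate \eqref{eq:E2} once. Since $2\dot\eta K=\ell(\chi+J)$ by \eqref{eq:first} and \eqref{eq:E2}, this gives
\begin{equation}\label{eq:Jdot}
\xi(\dot J-\alpha)=(\chi+J)(\ell-\alpha)-2\eta(\alpha-z).
\end{equation}
Recall that $\chi+J>0$, $0<\alpha\leq\ell$, $z\geq0$ and $\dot\eta>0$.

\smallskip\noindent\textbf{The case $z>\alpha$.} Let $j=(J-2\chi)_+/\xi$. Then $j\leq1$ and $j\leq(\chi+J)/\xi$, so \eqref{eq:Jdot} gives
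\[
\dot J\geq\alpha+j(\ell-\alpha)\geq\max(\alpha,j\ell).
\]
On the other hand $(k-1)\dot\eta\leq j\xi\dot\eta/\eta=j\ell$. Thus $\dot\eta+\dot J\geq k\dot\eta$ and $A\geq2\dot\eta(\alpha-z)$. It follows that $Q\geq2k\dot\eta\alpha+\gamma\alpha>0$.

\smallskip\noindent\textbf{The case $z\leq\alpha$.} As $\eta/\xi=\dot\eta/\ell\leq\dot\eta/\alpha$, \eqref{eq:Jdot} gives
\begin{equation}\label{eq:Apos}
\dot J-\alpha\geq-2\dot\eta(1-z/\alpha),
\end{equation}
which says that $A\geq0$. It remains to show that $2z(\dot\eta+\dot J)>-\gamma\alpha$.

Suppose first that $\theta\geq0$. By \eqref{eq:Apos},
\[
2z(\dot\eta+\dot J)\geq2z\dot\eta\Big(\frac{2z}{\alpha}-1\Big)\geq-\frac{\alpha\dot\eta}{4}.
\]
By Lemma~\ref{lem:LY} and \eqref{eq:E1} we have $\alpha\leq\ell<1\leq\eta+\chi<\gamma$. So \eqref{eq:first} gives $\dot\eta\leq\gamma+3\alpha<4\gamma$, as required.

Suppose now that $\theta<0$. Since $F=0$ we have $\dot\alpha=\alpha$, and so $\dot J=2\alpha+\theta\dot G$. Differentiating \eqref{eq:E3} once gives
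\[
\dot G=\Omega(\dot\eta+\dot J)-z(\eta+J)-\frac\gamma2(\xi+\alpha)\leq\Omega(\dot\eta+\dot J).
\]
Hence $(1-\theta\Omega)(\dot\eta+\dot J)\geq\dot\eta+2\alpha>0$, and $2z(\dot\eta+\dot J)\geq0$.
\end{proof}

We can now conclude. Suppose that $F(a_0,h_0)\geq0$ for some $a_0\in\mathbb R$ and $h_0>0$, and solve
\[
\frac{dh}{da}=-\frac12\,k\,R\,h,\qquad h(a_0)=h_0.
\]
Since $0<k\leq2$ and $R$ is positive and continuous on $\mathbb R\times[0,h_0]$, the solution exists for all $a\geq a_0$ and stays in $(0,h_0]$. By Lemma~\ref{lem:transport}, the function $a\mapsto F(a,h(a))$ has a positive derivative at each of its zeros. It is nonnegative at $a_0$, so it is positive for all $a>a_0$. This contradicts Lemma~\ref{lem:gauss}. Hence $F<0$ everywhere and $v''>0$, which completes the proof of Lemma~\ref{lem:NL}.

\begin{thebibliography}{EMN76}

\bibitem[Ale23]{Ale23} A.~Alecio. Phase transitions of McKean-Vlasov SDEs in multi-well landscapes. arXiv:2307.16846, 2023.

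\bibitem[Daw83]{Daw83} D.~A.~Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \textit{J. Stat. Phys.}, 31:29--85, 1983.

\bibitem[EMN76]{EMN76} R.~S.~Ellis, J.~L.~Monroe and C.~M.~Newman. The GHS and other correlation inequalities for a class of even ferromagnets. \textit{Comm. Math. Phys.}, 46:167--182, 1976.

\bibitem[GLM23]{GLM23} A.~Guillin, P.~Le~Bris and P.~Monmarch\'e. Some remarks on the effect of the Random Batch Method on phase transition. arXiv:2308.01624, 2023.

\bibitem[HL26]{HL26} J.~Hu and Z.~Liu. Continuity and discontinuity of McKean-Vlasov phase transitions via bifurcation theory. arXiv:2607.10723, 2026.

\bibitem[JCS15]{JCS15} A.~J\k{e}drzejewski, A.~Chmiel and K.~Sznajd-Weron. Oscillating hysteresis in the $q$-neighbor Ising model. \textit{Phys. Rev. E}, 92:052105, 2015. arXiv:1507.01103.

\bibitem[JLL20]{JLL20} S.~Jin, L.~Li and J.-G.~Liu. Random Batch Methods (RBM) for interacting particle systems. \textit{J. Comput. Phys.}, 400:108877, 2020.

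\bibitem[Leb74]{Leb74} J.~L.~Lebowitz. GHS and other inequalities. \textit{Comm. Math. Phys.}, 35:87--92, 1974.

\bibitem[New75]{New75} C.~M.~Newman. Inequalities for Ising models and field theories which obey the Lee-Yang theorem. \textit{Comm. Math. Phys.}, 41:1--9, 1975.

\bibitem[New76]{New76} C.~M.~Newman. Fourier transforms with only real zeros. \textit{Proc. Amer. Math. Soc.}, 61:245--251, 1976.

\bibitem[PN17]{PN17} J.-M.~Park and J.~D.~Noh. Tricritical behavior of nonequilibrium Ising spins in fluctuating environments. \textit{Phys. Rev. E}, 95:042106, 2017.

\bibitem[SG73]{SG73} B.~Simon and R.~B.~Griffiths. The $(\phi^4)_2$ field theory as a classical Ising model. \textit{Comm. Math. Phys.}, 33:145--164, 1973.

\bibitem[Tug14]{Tug14} J.~Tugaut. Phase transitions of McKean-Vlasov processes in double-wells landscape. \textit{Stochastics}, 86(2):257--284, 2014.

\end{thebibliography}

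\end{document}
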